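\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\phi=\varphi
\let\theta=\vartheta

\begin{document}

\title[Bounded degree subgraphs of randomly augmented graphs]{Spanning subgraphs of bounded degree in randomly augmented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

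\begin{abstract}
We study how many random edges have to be added to an $n$-vertex graph with minimum degree at least $\alpha n$ to create an arbitrary given spanning subgraph with maximum degree $\Delta$. For \emph{every} $0<\alpha<\Delta/(\Delta+1)$ we show that the critical edge probability is $n^{-2/\theta+o(1)}$ with $\theta=(1-\alpha)\Delta+O(\log^3\Delta)$. Thus clique factors are nearly the hardest graphs to find, although, as we also show, not always the hardest. For $\alpha>(\Delta-1)/(\Delta+1)$ we prove that $O(n)$ random edges create all spanning graphs with maximum degree $\Delta$ at once. This bound on $\alpha$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about spanning subgraphs of randomly augmented (or randomly perturbed) graphs, a model which goes back to Bohman, Frieze, and Martin \cite{BFM}. One starts with an $n$-vertex graph $G$ with $\delta(G)\ge\alpha n$, adds the edges of $G(n,p)$, and asks how the value of $p$ needed for a given spanning graph $H$ falls as $\alpha$ grows.

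This trade-off has been studied mainly for two families of graphs $H$: powers of Hamiltonian cycles \cite{DRRS,ADRRS,NT,BPSS,ADR,ADR2} and clique factors \cite{BTW,HMT,AKR,AKRT}. For instance, Antoniuk, Dudek, and Ruci\'nski \cite{ADR} found the critical exponent for every power of a Hamiltonian cycle as $\alpha$ tends to $1/2$ from above. Here we consider all graphs $H$ of bounded maximum degree, including expanders, and the whole range of $\alpha$.

\subsection{Thresholds for graphs of bounded degree}

Fix an integer $\Delta\ge2$ and a real $0<\alpha<\Delta/(\Delta+1)$. Let $\theta(\alpha,\Delta)$ be the infimum of all $t>0$ such that
$$\lim_{n\to\infty}\PP\big(G\cup G(n,n^{-2/t})\text{ contains a copy of }H\big)=1$$
for all sequences of $n$-vertex graphs $G$ and $H$ with $\delta(G)\ge\alpha n$ and $\Delta(H)\le\Delta$. Larger $\alpha$ are the subject of the Bollob\'as--Eldridge--Catlin conjecture \cite{BE,Cat}, according to which no random edges are needed there; see \cite{LY} for very recent work on it. We use no results on that conjecture.

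The natural candidate for the hardest graph $H$ is the $K_{\Delta+1}$-factor. Put
$$s=s(\alpha,\Delta)=\lceil(1-\alpha)(\Delta+1)\rceil\ge2.$$
Balogh, Treglown, and Wagner \cite{BTW} and Han, Morris, and Treglown \cite{HMT} proved that its threshold is $n^{-2/s}$ unless $(1-\alpha)(\Delta+1)$ is an integer. The remaining values of $\alpha$ were settled in \cite{AKR,AKRT}.

Much less is known about general $H$. B\"ottcher, Montgomery, Parczyk, and Person \cite{BMPP} showed that $p\gg n^{-2/(\Delta+1)}$ suffices for every $\alpha>0$ and $\Delta\ge5$. This is sharp for $\alpha<1/(\Delta+1)$, but the resulting bound $\theta\le\Delta+1$ holds already for $G(n,p)$ alone \cite{FKNP}. The case $\Delta=2$ is completely solved \cite{Par,BPSS}. For $\Delta\ge3$ we know of no earlier result in which the minimum degree of $G$ improves the bound $\theta\le\Delta+1$.

\subsection{Main results}

We begin with lower bounds. Part (a) below is known \cite{HMT}. Part (b) shows that the clique factor is not always the hardest graph.

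\begin{prop}\label{prop:lower}
Let $\Delta\ge2$ and $0<\alpha<\Delta/(\Delta+1)$.
\begin{enumerate}
\item[(a)] We have $\theta(\alpha,\Delta)\ge s$.
\item[(b)] If $k\ge2$ and $h\ge\Delta+k+2$ are integers, $\Delta h$ is even, and $\frac k{\Delta+1}<\alpha<\frac{k+1}h$, then
$$\theta(\alpha,\Delta)\ge s+(k-1)\Big(1-\frac{\Delta}{h-k-1}\Big)>s.$$
\end{enumerate}
\end{prop}

\noindent For example, if $2/7<\alpha<3/10$, then the threshold for a $K_7$-factor is $n^{-2/5}$, while some graphs with maximum degree $6$ need $p=\Omega(n^{-7/18})$. Our main result says that no graph is much harder than the clique factor.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every $\Delta\ge2$ and $0<\alpha<1$, all $n$-vertex graphs $G$ and $H$ with $\delta(G)\ge\alpha n$ and $\Delta(H)\le\Delta$, and all
$$p\ge n^{-2/((1-\alpha)\Delta+C\log^3\Delta)},$$
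a.a.s.\ $G\cup G(n,p)$ contains a copy of $H$.
\end{theorem}

Together, the two statements determine the exponent up to a polylogarithmic additive term, uniformly in $\alpha$.

\begin{cor}\label{cor}
For all $\Delta\ge2$ and $0<\alpha<\Delta/(\Delta+1)$,
$$s\le\theta(\alpha,\Delta)\le s+C\log^3\Delta.$$
In particular, $\theta(\alpha,\Delta)\sim(1-\alpha)\Delta$ for every fixed $\alpha$ as $\Delta\to\infty$.
\end{cor}

\noindent For comparison, when $\alpha$ is just above $1/2$ the worst case is about $\Delta/2$, whereas by \cite{ADR} the corresponding value for the $\Delta$-regular power of a Hamiltonian cycle is about $(\sqrt2-1)\Delta$.

For linearly many random edges we obtain a sharp result, which moreover covers all graphs $H$ simultaneously.

\begin{theorem}\label{thm:linear}
For every $\Delta\ge2$ and $\eps>0$ there is $C>0$ such that for all $n$-vertex graphs $G$ with
$$\delta(G)\ge\Big(\frac{\Delta-1}{\Delta+1}+\eps\Big)n$$
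and all $p\ge C/n$, a.a.s.\ $G\cup G(n,p)$ contains every $n$-vertex graph with maximum degree at most~$\Delta$.
\end{theorem}

\noindent Thus minimum degree $(1/2+\eps)n$ and $O(n)$ random edges yield all cubic graphs, and minimum degree $(\frac k{k+1}+\eps)n$ yields all graphs with maximum degree $2k+1$. Under the latter hypothesis Nenadov and Truji\'c \cite{NT} found the $(2k+1)$-st power of a Hamiltonian cycle (see also \cite{ADRRS}), which accounts only for graphs of bounded bandwidth. The case $\Delta=2$ of Theorem \ref{thm:linear} is due to B\"ottcher, Parczyk, Sgueglia, and Skokan \cite{BPSS}.

The $K_{\Delta+1}$-factor shows that Theorem \ref{thm:linear} is best possible. It needs $p=\Omega(1/n)$ for every $\alpha<\frac{\Delta}{\Delta+1}$, $p=\Omega(\log n/n)$ for $\alpha=\frac{\Delta-1}{\Delta+1}$, and $p=\Omega(n^{-2/3})$ for all smaller $\alpha$ \cite{HMT,AKR}.

\section{Lower bound -- The proof of Proposition \ref{prop:lower}}

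Let $G_\alpha$ consist of an independent set $I$ of size $\lfloor(1-\alpha)n\rfloor$ and all edges not contained in $I$. Then $\delta(G_\alpha)\ge\alpha n$.

\begin{lemma}\label{lem:lower}
Let $H_0$ be a graph on $h$ vertices in which any $h-k$ vertices span at least $e\ge1$ edges. If $\alpha<(k+1)/h$ and $p=o(n^{-(h-k-1)/e})$, then a.a.s.\ $G_\alpha\cup G(n,p)$ does not contain $\lfloor n/h\rfloor$ disjoint copies of $H_0$.
\end{lemma}

\begin{proof}
At most $\lceil\alpha n\rceil/(k+1)$ of the copies could have more than $k$ vertices outside $I$. Each of the other $\Omega(n)$ copies would give $h-k$ vertices spanning at least $e$ edges of $G(n,p)$. The expected number of such sets is $O(n^{h-k}p^e)=o(n)$, and we apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
If $\Delta(H_0)\le\Delta$, then Lemma \ref{lem:lower} gives $\theta\ge2e/(h-k-1)$. For (a) take $H_0=K_{\Delta+1}$, $k=\Delta+1-s$, and $e=\binom s2$. For (b) take any $\Delta$-regular graph on $h$ vertices and $e=\Delta h/2-k\Delta$. Here $s=\Delta+1-k$ and
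\[\frac{2e}{h-k-1}=\Delta-\frac{(k-1)\Delta}{h-k-1}=s+(k-1)\Big(1-\frac\Delta{h-k-1}\Big).\qedhere\]
\end{proof}

\section{Upper bound -- The proof of Theorem \ref{thm:upper}}\label{sec:upper}

We will place $H$ on $V(G)$ so that the edges of $H$ which miss $G$ form a sparse graph, and then find that graph in $G(n,p)$.

Given disjoint sets (\emph{clusters}) $V_1,\dots,V_r\subset V(G)$ of equal size $m$, the \emph{$(\eps',d)$-reduced graph} $R$ has vertex set $[r]$, and $ij\in E(R)$ if $i\ne j$ and $(V_i,V_j)$ is $\eps'$-regular with density at least $2d$. We use the following standard form of the regularity lemma (see \cite{KS}). For $0<\eps'\le d$ there is $r_0$ such that every large $n$-vertex graph with $\delta(G)\ge\alpha n$ has $r\le r_0$ clusters which cover at least $(1-\eps')n$ vertices and satisfy
\begin{equation}\label{eq:reg}
\delta(R)\ge(\alpha-4d)r.
\end{equation}

An \emph{assignment} is a map $\phi\colon V(H)\to[r]$, and the sets $\phi^{-1}(i)$ are its \emph{classes}. Its \emph{conflict graph} is the spanning subgraph of $H$ formed by the edges $xy$ with $\phi(x)\phi(y)\notin E(R)$. In particular, edges inside a class are conflicts. A graph is \emph{$t$-sparse} if all its subgraphs have average degree at most $t$.

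\begin{lemma}\label{lem:main}
There is an absolute constant $C_0$ such that the following holds for all $\Delta\ge2$, $\beta>0$, $r\ge1$, and $n\ge n_0(\Delta,r)$. If $R$ is a graph on $[r]$ with $\delta(R)\ge(1-\beta)r$ and $H$ is an $n$-vertex graph with $\Delta(H)\le\Delta$, then there is an assignment whose classes have size at most $(1+\Delta^{-3})n/r$ and whose conflict graph is $(\beta\Delta+C_0\log^3\Delta)$-sparse.
\end{lemma}

\noindent Lemma \ref{lem:main} is the heart of the proof and is proved in Section \ref{sec:main}. It can be viewed as a near packing result in the sense of Eaton \cite{Eat}, with the density of the overlap in place of its maximum degree.

The second lemma turns an assignment into an almost spanning embedding. We state it in the generality needed for Theorem \ref{thm:linear}, where small blocks of vertices are embedded in one step and their images have to come from prescribed families.

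\begin{dfn}\label{dfn:cell}
Fix integers $B,D\ge1$. For $Q\subset V(H)$ with $|Q|\le B$, let $P_Q=\prod_{x\in Q}V_{\phi(x)}$. A \emph{cell} is a set of tuples $(v_x)\in P_Q$ defined by at most $3B^2D$ conditions of the forms
$$v_x\in U,\qquad v_x\ne v_y,\qquad v_xv_y\in E(G),\qquad \Big|U\cap\bigcap_{x\in Y}N_G(v_x)\Big|\ge\tau,$$
where $U\subset V(G)$, $Y\subset Q$, and $\tau\in\{0,\dots,n\}$. A nonempty set $\cS\subset P_Q$ is \emph{$\eps'$-fair} if $|\cC\cap\cS|/|\cS|$ and $|\cC|/|P_Q|$ differ by at most $\eps'$ for every cell $\cC$.
\end{dfn}

\begin{lemma}\label{lem:embed}
Let $B,D\ge1$, $0<d<1$, $0<\xi\le d^D/5$, and $c=(d^{2D}/4)^B/4$. There are $0<\eps'\le\xi$ and $\zeta>0$ such that the following holds for every $r$ and all large $m$.

Let $R$ be the $(\eps',d)$-reduced graph of $r$ clusters of size $m$ in $G$. Let $\Delta(H)\le D$, let $\phi$ be an assignment with conflict graph $F$, and let $X\subset V(H)$ satisfy $|\phi^{-1}(i)\setminus X|\le(1-3\xi)m$ for all $i$. Let $V(H)\setminus X$ be partitioned into blocks $Q$ of size at most $B$, each with an $\eps'$-fair set $\cS_Q\subset P_Q$. Some blocks may be declared special, provided that no edge of $H$ joins two of them and that together they contain at most $d^Dm/4$ vertices of each class.

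Then there is a random injection $\psi\colon V(H)\setminus X\to V(G)$ with the following properties.
\begin{enumerate}
\item[(a)] Every block $Q$ is mapped to a tuple in $\cS_Q$, and every edge of $H-X$ outside $F$ is mapped to an edge of $G$. For every $x\in X$, at least $d^Dm$ vertices of $V_{\phi(x)}$ are adjacent in $G$ to all $\psi(y)$ with $y\notin X$ and $xy\in E(H)\setminus E(F)$.
\item[(b)] If $B=1$ and $\cS_Q=P_Q$ for all $Q$, then any $k$ vertices have prescribed images with probability at most $2(\zeta m)^{-k}$.
\item[(c)] Let $\mathcal I$ be a family of special blocks, and for every vertex $x$ in these blocks fix $T_x\subset V_{\phi(x)}$ with $|T_x|\ge d^Dm$. With probability at least $1-2e^{-c|\mathcal I|/4}$, at least $c|\mathcal I|$ blocks $Q\in\mathcal I$ satisfy $\psi(x)\in T_x$ for all $x\in Q$.
\end{enumerate}
\end{lemma}

\noindent The proof, a variant of the random greedy embedding of Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS}, is given in Appendix \ref{app:embed}.

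Finally, a random subgraph $Z$ of $K_n$ is \emph{$q$-spread} if $\PP(S\subset Z)\le q^{|S|}$ for every set $S$ of edges. Frankston, Kahn, Narayanan, and Park \cite{FKNP} proved that in this case, for an absolute constant $K_0$ and $p\ge K_0q\log n$, a.a.s.\ $G(n,p)$ contains one of the possible values of $Z$. We verify spreadness as in \cite{PSSS,KMP}; see \cite{NP,AKR} for earlier uses of this method in randomly augmented graphs.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $d=1/(4\Delta)$ and $\xi=d^\Delta/5\le1/(80\Delta^2)$. Let $\eps'$ and $\zeta$ be given by Lemma \ref{lem:embed} for $B=1$ and $D=\Delta$, and take clusters satisfying \eqref{eq:reg}. Lemma \ref{lem:main} with $\beta=1-\alpha+1/\Delta$ yields an assignment $\phi$ whose conflict graph $F$ is $t$-sparse, where $t=(1-\alpha)\Delta+1+C_0\log^3\Delta$.

Order $V(H)$ at random, and let $X$ be the set of vertices which precede all other vertices within distance two. Every vertex is in $X$ with probability at least $1/(\Delta^2+1)$. By Chebyshev's inequality we can fix $X$ so that for all $i$
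$$|\phi^{-1}(i)\setminus X|\le(1+\Delta^{-3})\frac{\Delta^2}{\Delta^2+1}\cdot\frac nr+o(n)\le\Big(1-\frac1{3\Delta^2}\Big)\frac nr\le(1-3\xi)m.$$
In particular, $|X|\ge3\xi n$. Take $\psi$ from Lemma \ref{lem:embed} with $\cS_Q=P_Q$, and extend it by a uniformly random bijection from $X$ to the unused vertices of $G$. By (b), any $k$ vertices of $H$ now have prescribed images with probability at most $(C_1/n)^k$, where $C_1=C_1(\Delta)\ge1$.

Let $F'$ consist of $F$ and all edges of $H$ meeting $X$. All other edges of $H$ are mapped to $G$, so it suffices to find a possible value of $\psi(F')$ in $G(n,p)$. The set $X$ is independent and no vertex has two neighbors in $X$, so $F'$ is $(t+2)$-sparse. Hence a $v$-vertex subgraph of $F'$ has at most
$$\min\{(t+2)v/2,\ v(v-1)/2\}\le(t+3)(v-1)/2$$
edges. Let $S\subset K_n$ be isomorphic to a subgraph of $F'$, with $k$ edges, $v\le2k$ vertices, and $j$ components. Then $v-j\ge2k/(t+3)$. There are at most $n^j\Delta^v$ embeddings of $S$ into $F'$, and so
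$$\PP(S\subset\psi(F'))\le n^j\Delta^v(C_1/n)^v\le\big((C_1\Delta)^2n^{-2/(t+3)}\big)^k.$$
Thus $\psi(F')$ is $O(n^{-2/(t+3)})$-spread, and by \cite{FKNP} every $p\ge n^{-2/(t+4)}$ suffices.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:main}

A uniformly random assignment is balanced, and its conflict graph has average degree at most about $\beta\Delta$. However, the degrees fluctuate by about $\sqrt{\beta\Delta}$, and inside a clique of $H$ the density may fluctuate just as much. We correct this in rounds. In round $j$ a fraction $2^{-j}$ of the vertices is assigned anew, with a bias against the excess of conflicts created in round $j-1$. The degrees will still fluctuate. But the excess at a vertex will have the form $g-Pg$, where $P$ is essentially an averaging operator, and an excess of this form can be passed on along the conflict edges themselves.

\begin{proof}[Proof of Lemma \ref{lem:main}]
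By increasing $C_0$ we may assume that $\Delta$ is large. Let $K\ge1$ be an absolute constant to be chosen later, and put
$$L=10\log^2\Delta,\qquad\sigma=\beta\Delta+KL,\qquad M=\Delta^3,\qquad\gamma_j=2^{-j}.$$
We may assume that $\sigma\le\Delta$, since otherwise any equitable assignment will do. Let $J\ge0$ be the largest integer with $\gamma_J\sigma\ge KL$, so that $J\le\log_2\Delta$. Unless stated otherwise, implicit constants in this proof are absolute and do not depend on $K$.

\medskip\noindent{\bf Lists.}
Give every $x\in V(H)$ its own set $\Omega_x$ of $M$ \emph{points}, and give the points independent uniform labels from $[r]$. For $xy\in E(H)$, join $a\in\Omega_x$ to $b\in\Omega_y$, and write $a\sim b$, if their labels do not form an edge of $R$. If some point of one of these two sets gets more than $\sigma M/\Delta$ neighbors in the other, call $xy$ \emph{faulty} and erase all edges between $\Omega_x$ and $\Omega_y$. Since $\sigma/\Delta\ge\beta+1/\Delta$, by Hoeffding's inequality an edge is faulty with probability at most $2Me^{-2\Delta}$.

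Until the last step of the proof the labels are fixed and arbitrary. For real functions $w,w'$ on the points write
$$(Aw)(a)=\sum_{b\sim a}w(b),\qquad\bar w(x)=\frac1M\sum_{a\in\Omega_x}w(a),\qquad\ip w{w'}=\sum_aw(a)w'(a).$$
Products of functions are taken pointwise. Let $u$ be the constant function $1/M$ and let $f=\sigma-Au$. Because of the erasures, $0\le f\le\sigma$.

\medskip\noindent{\bf The process.}
After each round $j=0,\dots,J$, every vertex $x$ occupies one point of $\Omega_x$. Let $z_j$ be the indicator function of the occupied points. In round $j$, independently of the others, $x$ \emph{moves} with probability $\gamma_j$, that is, picks a point of $\Omega_x$ from a distribution $\pi_j$ determined by the earlier rounds. We take $\pi_0=u$. With $z_{-1}=0$, define
$$\nu_j=z_j-(1-\gamma_j)z_{j-1}-\gamma_j\pi_j,\qquad g_j=A\nu_j,$$
$$t_j(a)=\bar g_j(x)\,\frac{\gamma_jf(a)+KL}{\gamma_j\bar f(x)+KL}\qquad\text{for }a\in\Omega_x.$$
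The noise $\nu_j$ has mean zero given the earlier rounds. Both $\nu_j$ and $g_j-t_j$ sum to zero on every $\Omega_x$. For $j<J$ put
\begin{equation}\label{eq:pi}
\pi_{j+1}=u\Big(1-\frac{1-\gamma_{j+1}}{\gamma_{j+1}\sigma}(g_j-t_j)\Big).
\end{equation}
If this function takes a value outside $[0,2/M]$ on $\Omega_x$, we say that $x$ \emph{defaults}, and we use $\pi_{j+1}=u$ on $\Omega_x$ instead. So $\pi_j\le2u$ always holds.

Let $c_j=\prod_{i=j+1}^J(1-\gamma_i)\in[1/4,1]$, and put
$$z=z_J,\qquad\nu=\sum_{j\le J}c_j\nu_j,\qquad g=A\nu=\sum_{j\le J}c_jg_j,\qquad\rho=g_J+\sum_{j<J}c_jt_j.$$
If $x$ never defaults, then on $\Omega_x$ we have $z_0-u=\nu_0$ and
$$z_{j+1}-u=(1-\gamma_{j+1})\big(z_j-u-u(g_j-t_j)/\sigma\big)+\nu_{j+1}.$$
Consequently, on $\Omega_x$,
\begin{equation}\label{eq:z}
z=u+\nu-\frac{ug}\sigma+\frac{u\rho}\sigma.
\end{equation}

\medskip\noindent{\bf Concentration.}
We say that an event holds \emph{reliably} if it fails with probability at most $\Delta^{O(1)}e^{-L}$.

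\begin{claim}\label{cl:conc}
For every vertex $x$, reliably, for all $a\in\Omega_x$ and $j\le J$,
\begin{align}
|g_j(a)|&=O\big(\sqrt{L\gamma_j\sigma}\big),\label{eq:c1}\\
|\bar g_j(x)|&=O\Big(\sqrt{L\gamma_j\bar f(x)}+L\Big),\label{eq:c2}\\
|A(\nu g)(a)|&=O(L\sigma),\label{eq:c3}\\
A(zf)(a)&\ge A(uf)(a)/8-L\sigma.\label{eq:c4}
\end{align}
\end{claim}

\begin{proof}
Expose the process in steps $(j,y)$, ordered first by $j$ and then by a fixed order of $V(H)$. Let $\mu$ be the sum of $u$ and the indicator function of the set of all points ever picked.

Let $0\le w\le1$ be a fixed function, and let $Y$ be the sum of the values of $w$ at the points picked in all moves. The conditional means of the contributions of the steps add up to at most $\sum_j2\gamma_j\ip uw\le4\ip uw$. Hence $\EE e^Y\le e^{8\ip uw}$, and reliably
\begin{equation}\label{eq:mu}
\ip\mu w=O(\ip uw+L).
\end{equation}
In particular, for every point $b$, reliably $A\mu(b)=O(\sigma)$.

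Next, let $k_0,\dots,k_J$ be random functions such that the restriction of $k_j$ to $\Omega_y$ is determined before step $(j,y)$. The sums $\sum_{b\in\Omega_y}k_j(b)\nu_j(b)$ are martingale differences bounded by $2\max|k_j|$. If $y$ occupies $b_0$ before the step, the conditional variance is at most
$$\gamma_j\sum_{b\in\Omega_y}\pi_j(b)\big(k_j(b)-k_j(b_0)\big)^2\le4\gamma_j\sum_{b\in\Omega_y}\mu(b)k_j(b)^2,$$
and the last bound is also valid for $j=0$. Freedman's inequality \cite{Fre} states that a martingale with differences bounded by $\lambda$ deviates by at least $\tau$, while its conditional variances add up to at most $v$, with probability at most $2\exp(-\tau^2/(2v+2\lambda\tau/3))$. Apply it after replacing $k_j$ by zero at the steps where $\max|k_j|>\lambda$. We find that for fixed $\lambda,v>0$, reliably,
\begin{equation}\label{eq:F}
\text{if }\max_{j,b}|k_j(b)|\le\lambda\text{ and }\sum_j\gamma_j\ip\mu{k_j^2}\le v,\text{ then }\Big|\sum_j\ip{k_j}{\nu_j}\Big|=O(\sqrt{Lv}+L\lambda).
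\end{equation}

For \eqref{eq:c1}, let $k_j$ be the indicator function of the neighborhood of $a$, and let the other $k_i$ vanish. Then we can take $\lambda=1$ and $v=O(\gamma_j\sigma)$, and we recall that $L\le\gamma_j\sigma$.

For \eqref{eq:c2}, put $w(b)=\sigma/\Delta-|\{a\in\Omega_x:a\sim b\}|/M$ if $b\in\Omega_y$ with $y\in N_H(x)$, and $w(b)=0$ otherwise. Then $0\le w\le1$ and $\ip uw\le\bar f(x)$. Since $\nu_j$ sums to zero on every $\Omega_y$, we have $\bar g_j(x)=-\ip w{\nu_j}$. By \eqref{eq:mu}, we can use \eqref{eq:F} with $\lambda=1$ and $v=O(\gamma_j(\bar f(x)+L))$.

For \eqref{eq:c3}, put $w(b,b')=\mathbf 1[a\sim b\sim b']+\mathbf 1[a\sim b'\sim b]$. For $b\in\Omega_y$ let
$$k_j(b)=\sum_{b'}w(b,b')\,\nu^{<(j,y)}(b'),\qquad W(b)=\sum_{b'}w(b,b')\mu(b'),$$
where $\nu^{<(j,y)}$ is the part of the sum $\nu=\sum_ic_i\nu_i$ created before step $(j,y)$. The kernel $w$ is symmetric and vanishes on pairs from the same set $\Omega_y$. Therefore
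\begin{equation}\label{eq:quad}
A(\nu g)(a)=\frac12\sum_{b,b'}w(b,b')\nu(b)\nu(b')=\sum_j\ip{c_jk_j}{\nu_j}.
\end{equation}
Only $\Delta^{O(1)}$ points $b$ contribute, and we bound $k_j(b)$ for them in two ways. First, the sum
$$\sum_{i\le j}c_i\nu_i=c_jz_j-\sum_{i\le j}c_i\gamma_i\pi_i$$
is at most $4\mu$ in absolute value for every $j$, so $|k_j(b)|\le4W(b)$. Second, $k_j(b)$ is a linear form in the noise with fixed coefficients in $[0,2]$, for which the variance sum in \eqref{eq:F} is at most $4W(b)\le4\Delta^2$. Applying \eqref{eq:F} for all $v=1,\dots,4\Delta^2$, we get reliably $|k_j(b)|=O(\sqrt{LW(b)}+L)$. The first bound for $W(b)\le L$ and the second for $W(b)>L$ give
$$k_j(b)^2=O(LW(b)).$$
Hence, reliably, $|k_j(b)|\le8A\mu(b)=O(\sigma)$ for all contributing $b$, and
$$\sum_j\gamma_j\ip\mu{k_j^2}=O(L\ip\mu W)=O\Big(L\sum_{b\sim a}\mu(b)A\mu(b)\Big)=O(L\sigma^2).$$
Now \eqref{eq:F} applied to \eqref{eq:quad} yields \eqref{eq:c3}.

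For \eqref{eq:c4}, let $Y$ be the contribution to $A(zf)(a)/\sigma$ of the vertices which do not move after round $0$. It is a sum of independent variables in $[0,1]$, and $\EE Y=c_0A(uf)(a)/\sigma$. Since $\EE e^{-Y}\le e^{-\EE Y/2}$, reliably $Y\ge\EE Y/2-L$. Finally, $c_0\ge1/4$.
\end{proof}

We now fix $K$. Put $\eta=1/256$. We have $\gamma_j\sigma\ge KL$ and $\sqrt{L\gamma_j\bar f}+L\le2K^{-1/2}(\gamma_j\bar f+KL)$. So, for $K$ large enough, \eqref{eq:c1} and \eqref{eq:c2} imply that on $\Omega_x$
\begin{equation}\label{eq:small}
|g_j|\le\eta\gamma_j\sigma\qquad\text{and}\qquad|t_j|\le\eta(\gamma_jf+KL)\le2\eta\gamma_j\sigma.
\end{equation}
In that case $x$ never defaults, by \eqref{eq:pi}.

\medskip\noindent{\bf Sharing the edges.}
Suppose that no edge is faulty and that \eqref{eq:c1}--\eqref{eq:c4} hold everywhere. Let $\phi(x)$ be the label of the point finally occupied by $x$. The conflict graph of $\phi$ is then the graph induced by $\sim$ on the occupied points. We show that it is sparse.

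Identity \eqref{eq:z} holds everywhere. By \eqref{eq:c1}, \eqref{eq:small}, and $\gamma_J\sigma<2KL$,
\begin{equation}\label{eq:grho}
|g|=O(\sqrt{L\sigma}),\qquad|g|\le2\eta\sigma,\qquad|\rho|\le2\eta f+(J+2)KL.
\end{equation}
Let
$$h=\frac g{2\sigma}-\frac f{8\sigma},$$
so that $|h|\le1/4$. For every edge $ab$ between occupied points, give $a$ the share $\frac12+h(b)-h(a)$ and give $b$ the share $\frac12+h(a)-h(b)$. The shares are nonnegative and add up to $1$. Thus the conflict graph is $(2\max_a\ell(a))$-sparse, where $\ell(a)$ is the total received by an occupied point $a$. At every such point,
\begin{equation}\label{eq:load}
2\ell=\Big(Az+\frac{A(zg)}\sigma\Big)-\frac g\sigma Az+\frac f{4\sigma}Az-\frac{A(zf)}{4\sigma}.
\end{equation}

Put $E=A(u|\rho|)/\sigma$. From \eqref{eq:z},
\begin{align}
Az&=Au+g-\frac{A(ug)}\sigma+\frac{A(u\rho)}\sigma,\label{eq:Az}\\
\frac{A(zg)}\sigma&=\frac{A(ug)}\sigma+\frac{A(\nu g)}\sigma-\frac{A(ug^2)}{\sigma^2}+\frac{A(u\rho g)}{\sigma^2}.\notag
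\end{align}
When these are added, the terms $A(ug)/\sigma$ cancel. By \eqref{eq:c3}, the bracket in \eqref{eq:load} is therefore at most $Au+g+2E+O(L)$. Next, \eqref{eq:Az} and \eqref{eq:grho} give $|Az-Au|\le E+O(\sqrt{L\sigma})$ and $Az\le2\sigma+E$. As $Au=\sigma-f$, it follows that
$$-\frac g\sigma Az\le-g+\frac{gf}\sigma+E+O(L)\le-g+\frac f2+E+O(L)
\quad\text{and}\quad\frac f{4\sigma}Az\le\frac f2+E.$$
Adding up and using \eqref{eq:c4} for the last term of \eqref{eq:load}, we obtain
$$2\ell\le\sigma+4E-\frac{A(uf)}{32\sigma}+O(L).$$
By \eqref{eq:grho}, $4E\le8\eta A(uf)/\sigma+4(J+2)KL$, and $8\eta=1/32$. Hence $2\ell\le\beta\Delta+C_0\log^3\Delta$ for an absolute constant $C_0$.

\medskip\noindent{\bf The local lemma and the class sizes.}
Put $p_0=e^{-9\log^2\Delta}$. For fixed labels, $g_j$ and $t_j$ are linear in $\nu_j$ with fixed coefficients. So the right-hand side of \eqref{eq:z} has expectation $u$. It is always bounded by $\Delta^{O(1)}$, and it equals $z$ on $\Omega_x$ with probability at least $1-p_0$. Thus $\EE z\le(1+\Delta^{-4})u$. Averaging over the labels, which are random again from now on,
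\begin{equation}\label{eq:marg}
\PP(\phi(x)=i)\le(1+\Delta^{-4})/r\qquad\text{for all $x$ and $i$}.
\end{equation}

Generate the labels of $\Omega_x$ and all choices of $x$ from a random seed attached to $x$, with independent seeds for different vertices. By induction, $z_j$ and $\nu_j$ on $\Omega_x$ depend only on the seeds within distance $j$ of $x$. Let $\mathcal B_x$ be the event that an edge at $x$ is faulty or that the conclusion of Claim \ref{cl:conc} fails for $x$. Then $\PP(\mathcal B_x)\le p_0$, and $\mathcal B_x$ depends only on the seeds within distance $J+2$. Each of the events $\mathcal B_x$ and $\{\phi(x)=i\}$ shares seeds with at most $d_0=\Delta^{2J+5}\le e^{4\log^2\Delta}$ events $\mathcal B_y$.

Let $\mathcal G$ be the event that no $\mathcal B_x$ occurs. As $4p_0d_0\le1$, the local lemma applies with weights $2p_0$. In the form of \cite[Theorem 1.1]{HSS}, it says that $\PP(\mathcal G)>0$ and that $\PP(\mathcal E\mid\mathcal G)\le(1-2p_0)^{-N}\PP(\mathcal E)$ for every event $\mathcal E$ sharing seeds with at most $N$ of the $\mathcal B_y$. If $x_1,\dots,x_k$ are at pairwise distances greater than $2J$, then the variables $\phi(x_1),\dots,\phi(x_k)$ are independent. So \eqref{eq:marg} gives
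$$\PP\big(\phi(x_1)=\dots=\phi(x_k)=i\mid\mathcal G\big)\le\big((1+2\Delta^{-4})/r\big)^k.$$
For fixed $k$ and $\Delta$, only $o(n^k)$ tuples are not of this kind. By Markov's inequality for the $k$-th moment,
$$\PP\Big(|\phi^{-1}(i)|>(1+\Delta^{-3})\frac nr\ \Big|\ \mathcal G\Big)\le\Big(\frac{1+2\Delta^{-4}}{1+\Delta^{-3}}\Big)^k+o(1).$$
This is less than $1/r$ if $k=k(\Delta,r)$ and $n$ are large. Hence some outcome in $\mathcal G$ has all classes of the required size.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}

Now the conflict graph has to be a forest. We assign the vertices in a random order, allowing each of them one conflict with an earlier neighbor. (Random orders are a classical source of large induced forests; cf.\ \cite{AKS}.) The choices are biased by weights, and a fixed point argument provides weights which balance the classes. The last vertices are absorbed by switchings, in the spirit of \cite{BMPP}.

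\medskip\noindent{\bf Constants and clusters.}
We may assume that $\eps<2/(\Delta+1)$ and $p=C/n$. Put
$$\eta=\frac\eps2,\qquad d=\frac\eps8,\qquad\beta=\frac{2(1-\eta)}{\Delta+1},\qquad\nu=\frac\eta{25(\Delta+1)},\qquad M=\nu^{-2},$$
$$h=\lceil1/\nu\rceil,\qquad K=M^{h+2},\qquad T=\lceil2\Delta/\nu\rceil,\qquad\ell=(T+2)(\Delta+1),$$
$$D=2\Delta,\qquad B=(2\Delta+2)D^{2\ell+1},\qquad c_1=\frac{(\eta/K)^\Delta}{4K(\Delta+1)},$$
and let $c$ be as in Lemma \ref{lem:embed}. Choose $\gamma>0$ small in terms of these constants, and then $\xi=\min\{d^D/5,\ cc_1\gamma/10\}$. Let $\eps'$ be given by Lemma \ref{lem:embed}, and take $r\le r_0$ clusters satisfying \eqref{eq:reg}. Then $\delta(R)\ge(1-\beta)r$. Counting the neighbors of any $v\in V(G)$, we see that the set
$$\Lambda(v)=\{i\in[r]:|N_G(v)\cap V_i|\ge dm\}$$
also has at least $(1-\beta)r$ elements.

\begin{claim}\label{cl:fair}
If $C$ is large enough, then a.a.s.\ the following holds for every forest on a set $Q$ of at most $B$ vertices and every map $\phi\colon Q\to[r]$. The injective tuples in $P_Q$ which map the forest into $G(n,p)$ form an $\eps'$-fair set.
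\end{claim}

\noindent This application of Janson's inequality is deferred to Appendix \ref{app:fair}. Fix an outcome $\Gamma$ of $G(n,p)$ with this property. We will embed into $G\cup\Gamma$ an arbitrary $n$-vertex graph $H$ with $\Delta(H)\le\Delta$.

\medskip\noindent{\bf Switches.}
Let $q=\lfloor\gamma n\rfloor$, and greedily choose vertices $y_1,y_1',\dots,y_q,y_q'$ at pairwise distances at least $4\ell+5$ in $H$. Let $H'$ arise from $H$ by joining $y_k'$ to all of $N_H(y_k)$, for every $k$. Then $\Delta(H')\le D$. The $k$-th \emph{switch} $Z_k$ consists of the following vertices, in this order:
$$y_k,\qquad N_H(y_k'),\qquad y_k',\qquad N_H(y_k).$$
Let $Z_k^+$ be the set of vertices within distance $2\ell$ of $Z_k$. These sets have size at most $B$, are disjoint, and no edge joins two of them.

Vertices outside the switches are called \emph{ordinary}. Give them independent uniform times from $[T]$ and order them by time. Break ties by a fixed proper $(\Delta+1)$-coloring of $H$, and then arbitrarily. Put the switches before all ordinary vertices. Every increasing path in $H'$ has at most $\ell$ vertices.

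Let $j(x)$ be the number of earlier neighbors of $x$ in $H'$. Then $j(x)\le\Delta+1$ for all $x$, $j(y_k)=0$, and $j(x)\le\Delta-1$ for $x\in N_H(y_k')$. For a uniformly random vertex $x$ and an integer $0\le t\le\Delta$,
\begin{equation}\label{eq:rank}
\PP\big(x\text{ is ordinary and }j(x)\le t\big)\ge\frac{t+1}{\Delta+1}-\nu.
\end{equation}
Indeed, $x$ lies in a switch or next to one with probability at most $\nu/2$, since $\gamma$ is small. For any other $x$, the number $j(x)$ would be uniform on $\{0,\dots,\deg(x)\}$ if ties were broken at random, and $x$ is tied with a neighbor with probability at most $\Delta/T\le\nu/2$.

\medskip\noindent{\bf The assignment.}
Given weights $w\in[1,K]^r$, we assign the vertices of $H'$ in the above order. An index $i$ is \emph{forbidden} for $x$ if at least two earlier neighbors $y$ of $x$ satisfy $i\phi(y)\notin E(R)$, and \emph{permitted} otherwise. The number of forbidden indices is at most
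\begin{equation}\label{eq:forb}
\frac{j(x)\beta r}2=(1-\eta)\frac{j(x)}{\Delta+1}\,r,
\end{equation}
so at least $\eta r$ are permitted. We choose $\phi(x)$ among the permitted indices with probability proportional to the weight.

In the conflict graph $F\subset H'$ every vertex has at most one earlier neighbor. So $F$ is a forest, and every vertex is reached from the first vertex of its component by an increasing path. In particular, the components have diameter at most $2\ell$ and size at most~$B$.

Let $\lambda_i(w)=\EE|\phi^{-1}(i)|/n$.

\begin{claim}\label{cl:balance}
There is $w\in[1,K]^r$ such that $\lambda_i(w)=1/r$ for all $i$.
\end{claim}

\begin{proof}
The functions $\lambda_i$ are continuous. By Brouwer's theorem, the map with coordinates $w\mapsto\min\{K,\max\{1,w_i+1/r-\lambda_i(w)\}\}$ has a fixed point $w\in[1,K]^r$. At this point, $\lambda_i<1/r$ implies $w_i=K$, and $\lambda_i>1/r$ implies $w_i=1$. Suppose that not all $\lambda_i$ equal $1/r$. As $\sum_i\lambda_i=1$, there are $i_0$ and $i_1$ with $\lambda_{i_0}<1/r<\lambda_{i_1}$. Put
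$$U_t=\{i:w_i\ge K/M^t\}\qquad\text{and}\qquad u_t=|U_t|/r.$$

By \eqref{eq:rank} with $t=0$, we have $1/r>\lambda_{i_0}\ge K/(2(\Delta+1)\sum_iw_i)$. Since $\sum_iw_i\le rK(u_1+1/M)$, this gives $u_1\ge1/(4(\Delta+1))$. On the other hand, $u_h<1-\eta/2$. Otherwise the permitted indices would always have total weight at least $\eta rM^2/2>r$, and so $\lambda_{i_1}<1/r$.

Choose $t\in[h]$ with $u_{t+1}-u_t\le\nu$ and write $u=u_t$. Then $(1+\eta/2)u<1$ and $\eta u/2>3\nu$. By \eqref{eq:rank}, a random vertex $x$ satisfies $j(x)\le(1+\eta/2)u(\Delta+1)$ with probability at least $(1+\eta/2)u-\nu$. By \eqref{eq:forb}, such a vertex has at least $\eta ur/2$ permitted indices in $U_t$. Hence it is assigned outside $U_{t+1}$ with probability at most $2/(\eta uM)\le\nu$. Therefore
$$\sum_{i\in U_{t+1}}\lambda_i\ge u+\frac{\eta u}2-2\nu>u+\nu\ge u_{t+1}.$$
But every $i\in U_{t+1}$ has $w_i\ge M>1$, and thus $\lambda_i\le1/r$. This is a contradiction.
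\end{proof}

Use the weights from Claim \ref{cl:balance}. We show that for large $n$ there is an outcome $\phi$ such that for every $i\in[r]$:
\begin{enumerate}
\item[(i)] $|\phi^{-1}(i)|\le(1+\xi)n/r$;
\item[(ii)] $\phi^{-1}(i)$ contains at most $d^Dm/4$ vertices of $\bigcup_kZ_k^+$;
\item[(iii)] $\phi^{-1}(i)$ contains at least $c_1n/r$ ordinary vertices $x$ which have $j(x)=0$ and are isolated in $F$;
\item[(iv)] for every $\Lambda\subset[r]$ with $|\Lambda|\ge(1-\beta)r$, at least $c_1q/r$ switches satisfy $\phi(y_k)=i$ and $\phi(N_H(y_k'))\subset\Lambda$.
\end{enumerate}
The value $\phi(x)$ depends only on the times and random choices within distance $\ell$ of $x$. So each of these boundedly many counts has variance $O(n)$, and it suffices to check that the expectations satisfy the bounds with room to spare. For (i) this is Claim \ref{cl:balance}. For (ii), a vertex picks $i$ with probability at most $K/(\eta r)$, and $\gamma$ is small.

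For (iii) and (iv), a vertex with no earlier neighbors picks $i$ with probability at least $1/(Kr)$. Moreover, $\Delta-1$ earlier neighbors leave at least
$$\big(1-\beta-(\Delta-1)\beta/2\big)r=\eta r$$
permitted indices in any set $\Lambda$ of size at least $(1-\beta)r$. Thus every vertex of $N_H(y_k')$ picks an index in $\Lambda$ with conditional probability at least $\eta/K$. The same holds with $\Lambda=N_R(i)$ for every neighbor of an ordinary vertex $x$ with $j(x)=0$ and $\phi(x)=i$, because $x$ causes no conflict at these indices. Together with \eqref{eq:rank}, this shows that the expectations in (iii) and (iv) are at least twice the stated bounds.

\medskip\noindent{\bf Embedding and absorption.}
Let $X$ consist of $\lceil5\xi n/r\rceil$ vertices as in (iii) from each class. Each of them precedes all its neighbors, so $X$ is independent and has no neighbors in the switches. By (i),
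$$|\phi^{-1}(i)\setminus X|\le(1-4\xi)n/r\le(1-3\xi)m.$$
The union of the components of $F$ meeting $Z_k$ lies in $Z_k^+$, and we make it a special block. This is allowed by (ii). Every other component of $F$ outside $X$ forms a block on its own. For a block $Q$, let $\cS_Q$ be the set of injective tuples in $P_Q$ mapping $F[Q]$ into $\Gamma$. It is $\eps'$-fair by Claim \ref{cl:fair}. Lemma \ref{lem:embed} now gives a random embedding $\psi$ of $H'-X$ into $G\cup\Gamma$.

Let $v\in V(G)$ and $i\in[r]$, and let $W$ be a set of size at least $d^Dm$ which is the common $G$-neighborhood in $V_i$ of at most $\Delta$ vertices. Apply Lemma \ref{lem:embed}(c) to the switches given by (iv) for $i$ and $\Lambda(v)$. Take $T_{y_k}=W$, take $T_x=N_G(v)\cap V_{\phi(x)}$ for $x\in N_H(y_k')$, and take whole clusters for the other vertices. There are only $O(n^{\Delta+1})$ triples $(v,i,W)$. So we can fix $\psi$ such that, for each of them, at least $cc_1q/r\ge\lceil5\xi n/r\rceil$ switches satisfy
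\begin{equation}\label{eq:switch}
\psi(y_k)\in W\qquad\text{and}\qquad\psi(N_H(y_k'))\subset N_G(v).
\end{equation}

Match the vertices $x\in X$ arbitrarily with the unused vertices $v$ of $G$. For a matched pair $(x,v)$, let $W$ be the common $G$-neighborhood of $\psi(N_H(x))$ in $V_{\phi(x)}$. Since $x$ is isolated in $F$, Lemma \ref{lem:embed}(a) gives $|W|\ge d^Dm$. Choose a switch satisfying \eqref{eq:switch}. Only pairs with the same value of $\phi(x)$ compete for a switch, so we can choose distinct switches for all pairs. Now redefine the embedding by
$$x\mapsto\psi(y_k),\qquad y_k\mapsto\psi(y_k'),\qquad y_k'\mapsto v.$$
The result is a bijection. The vertices whose images were changed or newly defined form an independent set in $H$. The edges of $H$ at $x$ and at $y_k'$ are mapped to $G$ by \eqref{eq:switch}. The edges at $y_k$ are mapped to $G\cup\Gamma$, because $y_k'$ is adjacent in $H'$ to all of $N_H(y_k)$. Hence $G\cup\Gamma$ contains $H$.\qed

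\section{Concluding remarks}

\subsection*{I} We have not determined $\theta(\alpha,\Delta)$ exactly in general. Take $\Delta$ even and large and $h=\lfloor\Delta(k+1)/k\rfloor$ in Proposition \ref{prop:lower}(b). The lower bound on $\theta-s$ then tends to $(k-1)/(k+1)$. So the term $C\log^3\Delta$ in Corollary \ref{cor} cannot be replaced by a constant smaller than $1$.

\begin{prob}
Is $\theta(\alpha,\Delta)\le s+1$ for all $\alpha$ and $\Delta$?
\end{prob}

\subsection*{II} The assumptions of Proposition \ref{prop:lower}(b) force $h>(k+1)^2$, and hence $\alpha<1/3$. For Dirac graphs the clique factor may still be the hardest graph. Theorem \ref{thm:linear} confirms this for $\alpha>(\Delta-1)/(\Delta+1)$.

\begin{prob}
Is $\theta(\alpha,\Delta)=s$ whenever $\alpha>1/2$ and $(1-\alpha)(\Delta+1)$ is not an integer?
\end{prob}

\subsection*{III} Unlike Theorem \ref{thm:linear}, Theorem \ref{thm:upper} deals with one graph $H$ at a time. We expect that the same edge probability yields all of them simultaneously.

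\appendix

\section{Proof of Lemma \ref{lem:embed}}\label{app:embed}

Put $a=d^D\xi/2$ and $\zeta=(d^Da/2)^B$, and let $\eps'$ be small in terms of $B,D,d,\xi$. Edges of $H$ outside $F$ will be called \emph{solid}. We use regularity only as follows. If $ij\in E(R)$ and $U\subset V_j$ has size at least $\eps'm$, then all but at most $\eps'm$ vertices of $V_i$ are \emph{typical} for $U$, that is, have at least $d|U|$ neighbors in $U$.

Split each cluster into $V_i'$ and a reserve $V_i''$ of size $\lceil\xi m\rceil$. At least $\xi m$ vertices of $V_i'$ will always be unused. We embed the blocks one by one in a fixed order, the special ones first. Let $x$ be an unembedded vertex with $k$ embedded solid neighbors, and let $U\subset V_{\phi(x)}$. Denote by $C(x,U)$ the common neighborhood in $U$ of the images of these $k$ vertices, and call $x$ \emph{$U$-good} if $|C(x,U)|\ge d^k|U|$. We maintain the invariant that every unembedded vertex $x$, including those in $X$, is $V'_{\phi(x)}$-good and $V''_{\phi(x)}$-good.

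\medskip\noindent{\bf One step.}
If more than $am$ vertices of some reserve have been used, we abort. Otherwise let $Q$ be the next block. For $x\in Q$, let $A_x$ be the set of unused vertices of $C(x,V'_{\phi(x)})$, provided that there are at least $am$ of them. If not, call $x$ \emph{late} and let $A_x$ be the set of unused vertices of $C(x,V''_{\phi(x)})$. In both cases $|A_x|\ge am$. A tuple in $\prod_{x\in Q}A_x$ is \emph{admissible} if it is injective, maps the solid edges inside $Q$ to $G$, and preserves the invariant.

Let $b\ge a$, and let $A_x'\subset A_x$ have size at least $bm$ for all $x\in Q$. The admissible tuples in $\prod_xA_x'$ form a cell, and their number is at least
\begin{equation}\label{eq:count}
(d^Dbm/2)^{|Q|}.
\end{equation}
To see this, choose the images one at a time. Keep track of the sets $A_y'$ for $y\in Q$, and of $C(y,V'_{\phi(y)})$ and $C(y,V''_{\phi(y)})$ for unembedded $y\notin Q$. Whenever a solid neighbor of $y$ gets an image, intersect the sets of $y$ with the neighborhood of that image. Require the image of $x$ to lie in its current set, to be new, and to be typical for the at most $2D$ current sets of its unembedded solid neighbors. Then all sets stay larger than $\eps'm$, and there are at least $d^Dbm-2D\eps'm-B\ge d^Dbm/2$ choices for $x$.

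By \eqref{eq:count} and fairness, a fraction of at least $\zeta/2$ of $\cS_Q$ is admissible. We map $Q$ to a uniformly random admissible member of $\cS_Q$.

\medskip\noindent{\bf The probability of aborting.}
Suppose that we abort because of $V_i''$, and let $U$ be the set of vertices of $V_i'$ unused at that moment. More than $am$ vertices of class $i$ were late. Since $d^D|U|\ge am$, none of them was $U$-good when its turn came.

Now fix $i$ and $U\subset V_i'$ with $|U|\ge\xi m$. Call a step \emph{spoiling} if it makes some unembedded vertex of $\phi^{-1}(i)\setminus X$ cease to be $U$-good. Only the at most $Dm$ steps whose blocks have a neighbor in that set can be spoiling, and each affects at most $BD$ vertices. By typicality, a fraction of at most $BD\eps'$ of $P_Q$ is spoiling, and the other tuples form a cell. By fairness, a step is therefore spoiling with conditional probability at most $4BD\eps'/\zeta$. The probability of at least $am/(BD)$ spoiling steps is at most
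$$2^{Dm}(4BD\eps'/\zeta)^{am/(BD)}\le4^{-m}$$
for small $\eps'$. Summing over $i$ and $U$, we abort with probability at most $r2^{-m}\le1/2$.

\medskip\noindent{\bf Conclusion.}
Let $\psi$ be the outcome conditioned on not aborting. The conditioning at most doubles probabilities. Part (a) follows from the invariant, and part (b) from \eqref{eq:count}.

When a special block is embedded, its vertices have no embedded neighbors, and at most $d^Dm/4$ vertices of each cluster are used. So none of its vertices is late, and $|A_x\cap T_x|\ge d^Dm/2$. By \eqref{eq:count} and fairness, in the unconditioned process the block lands in $\prod_xT_x$ with probability at least $4c-\eps'\ge2c$, whatever the history. Chernoff's inequality gives (c).\qed

\section{Proof of Claim \ref{cl:fair}}\label{app:fair}

Up to isomorphism there are boundedly many choices of the forest and of $\phi$. Fix one, with $b$ vertices and $e$ edges. For $\cC\subset P_Q$, let $Y(\cC)$ be the number of injective tuples in $\cC$ which map the forest into $G(n,p)$. Then $\EE Y(\cC)=p^e(|\cC|-O(n^{b-1}))$. The case $e=0$ is trivial, so let $e\ge1$.

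If two copies of the forest share $k\ge1$ edges, then they share $v\ge k+1$ vertices, and $n^vp^k\ge Cn$. Hence the expected number of ordered pairs of counted tuples sharing an edge is $O(n^{2b}p^{2e}/(Cn))$. By Janson's inequality \cite[Theorem 2.14]{JLR},
$$\PP\big(Y(\cC)\le p^e(|\cC|-\eps'|P_Q|/2)\big)\le e^{-c'Cn},$$
where $c'>0$ depends only on $B$, $\eps'$, and $r_0$. There are $2^{O(n)}$ cells, with an implicit constant depending only on $B$ and $D$. So for large $C$, a.a.s.\ the lower bound on $Y$ holds for all cells and all their complements. By Chebyshev's inequality, a.a.s.\ also $Y(P_Q)=(1+o(1))p^e|P_Q|$. Together these estimates give $\eps'$-fairness.\qed

\end{document}
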